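\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RL}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\IN}{{\mathbb Z}}
\newcommand{\la}{\lambda}
\newcommand{\CP}{{\rm CP}(\la,Q)}
\newcommand{\qedbox}{\hfill$\Box$\par\medskip}

\title{POWER-LAW CONCENTRATION\\ FOR COMPOUND POISSON DISTRIBUTIONS:\\
AN ELEMENTARY PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract: }
Kontoyiannis and Madiman proved a power-law concentration bound for
Lipschitz functions of a compound Poisson random variable, using a modified
logarithmic-Sobolev inequality and a variant of the Herbst argument. We
obtain their theorem, with the same constants, from one application of
Markov's inequality. The idea is to cap each jump at the level of the
deviation, and to compare the capped jump with a logarithm by concavity.

\section{Introduction}

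A concentration inequality bounds the probability that a function of a
random variable lies far from its mean, using little information about the
function beyond its Lipschitz constant. A standard source of such bounds is
the entropy method \cite{ledoux}, in which a logarithmic-Sobolev inequality
is converted into a differential inequality for a moment-generating function.
For the Poisson law this was carried out by Bobkov and Ledoux \cite{BL}.

This note concerns compound Poisson laws, whose tails can be much heavier.
Fix $\la>0$ and a probability measure $Q$ on $\NN=\{1,2,\ldots\}$. Let
$W$ be Poisson$(\la)$, let $X,X_1,X_2,\ldots$ have law $Q$, and take all
these variables to be independent. Then $\CP$ is the law of
\[
Z=\sum_{i=1}^W X_i ,
\]
and we call the $X_i$ the jumps of $Z$. Throughout, we write
\[
q_r=\sum_{j\geq1}j^rQ_j,\qquad
L=\sup\{r\geq1: q_r<\infty\},\qquad
m=E[Z]=\la q_1,
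\]
and we assume that $L>1$. A function $f$ on $\IN_+=\{0,1,2,\ldots\}$ is
$K$-Lipschitz if $|f(x)-f(y)|\leq K|x-y|$ for all $x,y$. We take $K>0$,
since constant functions have no deviations.

Kontoyiannis and Madiman \cite{KM} showed that $f(Z)$ concentrates at a
polynomial rate, whether or not $Q$ has exponential moments. The following
special case conveys the form of their result.

\medskip

\noindent
{\bf Corollary 1.} [{\sc Polynomial Concentration}] \cite[Cor.~2]{KM}
For every $K$-Lipschitz $f:\IN_+\to\RL$, every positive integer $n<L$ and
every $t>0$,
\[
\Pr\big\{|f(Z)-Ef(Z)|>t\big\}\leq
\exp\Big\{\la\sum_{r=1}^n\binom{n}{r}q_rK^r-\la n\log K\Big\}
\Big(\frac{2|f(0)|+2Km+1}{t}\Big)^{n}.
\]

\medskip

Their main theorem, restated as Theorem~2 in Section~2, covers every real
exponent below $L$. The proof in \cite{KM} starts from the Bobkov-Ledoux
inequality, tensorizes it, and passes to a limit to get a log-Sobolev
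inequality for $\CP$. This is applied to the logarithm of a regularized
version of $|f-Ef(Z)|$, the resulting differential inequality is integrated,
and a second limit removes a boundedness assumption on $f$.

Our aim is to prove the same theorem without any of these steps. The triangle
inequality reduces it to a bound on $\Pr\{Z\geq u\}$. This event is unchanged
when each jump is capped at $u$, and the capped sum has an explicit
moment-generating function. What remains is to choose the parameter in the
exponential Markov inequality. We take it to be the slope of the chord of
$x\mapsto\alpha\log(1+Kx/\epsilon)$ over $[0,u]$, and the constants of
\cite{KM} then follow from the fact that the chord lies below the graph.
The complete argument is in Section~3.

The other routes to the theorem that we know of go through a general
deviation inequality for Poisson functionals, which can take the place of the
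Herbst step. One is due to Wu \cite[Prop.~3.2]{wu} and rests on a log-Sobolev
inequality. Another is due to Gieringer and Last \cite[Cor.~2.3]{GL} and, like
the earlier work of Houdr\'e \cite{houdre}, rests on a covariance identity.
No result of this kind is used here.

Our tools are classical. Truncating the summands before applying the
exponential Markov inequality is the method of Fuk and Nagaev \cite{FN}.
Capping large values instead of discarding them is known as Winsorization;
see Pinelis \cite{pinelis}. Products of the form $\prod_i(1+X_i/\epsilon)^\alpha$
underlie the moment estimates of Lata{\l}a \cite{latala}. For Lipschitz
functions of infinitely divisible vectors, the closest work is that of
Houdr\'e and Marchal \cite{HM1}\cite{HM2} and of Breton, Houdr\'e and
Privault \cite{BHP}. They truncate the L\'evy measure, apply a concentration
inequality to the small jumps, and treat the large jumps separately.
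The contribution of this note is the chord comparison, and the observation
that it suffices for the theorem of \cite{KM}.

\section{Concentration Bounds}

For $\epsilon>0$ and $0\leq\alpha<L$, put $C_{j,\epsilon}=1+jK/\epsilon$ and
\[
I_\epsilon(\alpha)=\la\sum_{j\geq1}Q_j
\big\{C_{j,\epsilon}^\alpha-1-\alpha\log C_{j,\epsilon}\big\},
\qquad
i_\epsilon(\alpha)=\la\sum_{j\geq1}Q_j
\big\{C_{j,\epsilon}^\alpha-1\big\}\log C_{j,\epsilon}.
\]
The terms of both series are nonnegative and increasing in $\alpha$, and they
are $O(Q_jj^{\tau})$ for any $\tau\in(\alpha,L)$. So the series converge
uniformly on compact subsets of $[0,L)$. Hence $i_\epsilon=I_\epsilon'$, and
$i_\epsilon$ is continuous and strictly increasing with $i_\epsilon(0)=0$.
If $i_\epsilon$ is bounded, which can happen only when $L<\infty$, we extend
its inverse by setting $i_\epsilon^{-1}(s)=L$ for $s\geq i_\epsilon(L-)$.

\medskip

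\noindent
{\bf Theorem 2.} [{\sc Power-law Concentration}] \cite[Thm.~3]{KM}
Let $Z$ have law $\CP$ with $L>1$, let $f:\IN_+\to\RL$ be $K$-Lipschitz, let
$\epsilon>0$, and set $T=2|f(0)|+2K\la q_1+\epsilon$.
\begin{itemize}
\item[{\bf (i)}] For all $t>0$,
\begin{equation}
\Pr\big\{|f(Z)-Ef(Z)|>t\big\}\leq
\exp\Big\{\inf_{0<\alpha<L}
\big[I_\epsilon(\alpha)+\alpha\log(T/t)\big]\Big\}.
\label{eq:main}
\end{equation}
\item[{\bf (ii)}] The right side of (\ref{eq:main}) is less than 1 if and only
if $t>T$, in which case it equals
\[
\exp\Big\{-\int_0^{\log(t/T)}i_\epsilon^{-1}(s)\,ds\Big\}.
\]
\end{itemize}

\noindent
{\bf Remarks.}

1. The proof gives slightly more, namely (\ref{eq:main}) with $T/t$ replaced by
$(2Km+\epsilon)/(t+\epsilon)$.

2. The jumps need not be integers. If they take values in $\RL^d$ and $f$ is
$K$-Lipschitz for some norm, then $|f(Z)-Ef(Z)|\leq K(Z'+E[Z'])$ with
$Z'=\sum_{i\leq W}\|X_i\|$. The same proof then applies to $Z'$, with the law of
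$\|X\|$ in place of $Q$.

3. We reprove Theorem~2 and Corollary~1 only. The entropy method of \cite{KM}
also yields a variant in which $T$ is replaced by $E|f(Z)-Ef(Z)|$ when
$|f-Ef(Z)|\geq\epsilon$ everywhere, and it applies to other laws satisfying the
same log-Sobolev inequality. Those statements do not follow from the argument
given here.

\section{Concentration Proofs}

Let $\psi(y)=e^y-1-y$, which is nonnegative and increasing for $y\geq0$.
Everything rests on the following tail bound for $Z$ itself.

\medskip

\noindent
{\bf Proposition 3.}
If $\ell:[0,\infty)\to[0,\infty)$ is concave and nondecreasing with
$\ell(0)=0$, then for every $u>m$,
\[
\Pr\{Z\geq u\}\leq
\exp\big\{\la E[\psi(\ell(X))]+\ell(m)-\ell(u)\big\}.
\]

\noindent
{\sc Proof of Proposition~3. }
Define
\[
h(x)=\frac{\ell(u)}{u}\,\min\{x,u\}.
\]
Then $0\leq h\leq\ell$, by concavity on $[0,u]$ and by monotonicity beyond $u$.
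In particular, since $m<u$,
\begin{equation}
\la E[h(X)]\leq\frac{\ell(u)}{u}\,\la E[X]=h(m)\leq\ell(m).
\label{eq:mean}
\end{equation}
If $Z\geq u$ then $\sum_{i\leq W}\min\{X_i,u\}\geq u$, because either one term
equals $u$ or no jump is altered. So $Z\geq u$ implies
$\sum_{i\leq W}h(X_i)\geq\ell(u)$. Applying Markov's inequality and then
conditioning on $W$,
\begin{align*}
\Pr\{Z\geq u\}
&\leq e^{-\ell(u)}\,E\Big[\prod_{i=1}^We^{h(X_i)}\Big]\\
&=\exp\big\{\la E[e^{h(X)}-1]-\ell(u)\big\}\\
&=\exp\big\{\la E[\psi(h(X))]+\la E[h(X)]-\ell(u)\big\}.
\end{align*}
Now use $\psi(h(X))\leq\psi(\ell(X))$ and (\ref{eq:mean}).
\qedbox

\noindent
{\sc Proof of Theorem~2. }
Since $I_\epsilon\geq0$, part (i) is trivial for $t\leq T$. So let $t>T$, and
put $u=t/K-m$, which exceeds $m$. For every $x\in\IN_+$,
\[
|f(x)-Ef(Z)|\leq K\,E|x-Z|\leq K(x+m),
\]
so $|f(Z)-Ef(Z)|>t$ implies $Z>u$. Given $\alpha\in(0,L)$, take
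$\ell(x)=\alpha\log(1+Kx/\epsilon)$ in Proposition~3. Then
$\la E[\psi(\ell(X))]$ is exactly $I_\epsilon(\alpha)$, and
\[
\ell(m)-\ell(u)
=\alpha\log\frac{Km+\epsilon}{t-Km+\epsilon}
\leq\alpha\log\frac{2Km+\epsilon}{t+\epsilon}
\leq\alpha\log\frac{T}{t}.
\]
The first inequality holds because a positive fraction less than 1 increases
when $Km$ is added to its numerator and denominator. Taking the infimum over
$\alpha$ proves (i).

For (ii), write $r=\log(t/T)$. Since $i_\epsilon$ is increasing, the exponent in
(\ref{eq:main}) is the negative of
\[
\sup_{0<\alpha<L}\int_0^\alpha\big(r-i_\epsilon(a)\big)\,da
=\int_0^L\big(r-i_\epsilon(a)\big)^+\,da .
\]
As $i_\epsilon$ increases continuously from 0, this is positive if and only if
$r>0$. In that case it is the area of the region
$\{(a,s):0<a<L,\ i_\epsilon(a)<s<r\}$, and integrating first in $a$ shows that
this area is $\int_0^r i_\epsilon^{-1}(s)\,ds$.
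\qedbox

\noindent
{\sc Proof of Corollary~1. }
Take $\epsilon=1$ and $\alpha=n$ in (\ref{eq:main}). The binomial theorem and
the inequality $\log(1+jK)\geq\log K$ give
$I_1(n)\leq\la\sum_{r=1}^n\binom{n}{r}q_rK^r-\la n\log K$.
\qedbox

\end{document}
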